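\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tu}{\tilde u}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}

\title[Data assimilation for gas transport without smallness of the flow]
{Observer-based data assimilation for barotropic gas transport without smallness conditions on the flow}
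\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of a solution of the one-dimensional barotropic Euler equations with friction from distributed measurements of velocity, density or mass flow. Giesselmann, Gugat and Kunkel proved exponential synchronization of three Luenberger observers on a pipe and on star-shaped networks, for flows with small velocity and small time derivatives. We show that on a pipe the same observers synchronize with every uniformly subsonic Lipschitz flow, once the nudging parameter exceeds a threshold determined by the Lipschitz constant. For small initial errors the observer exists as long as the flow does, and all estimates are uniform in time. For mass flow measurements the result holds on every network on which the enthalpy is prescribed at some boundary node. For velocity and density measurements we give modified observers that converge at any prescribed rate, under conditions on the network that cannot be dropped.
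\end{abstract}

\maketitle

\section{Introduction}

An observer is a copy of an evolution equation into which measurement data are fed, so that its solution forgets a wrong initial guess and approaches the true state. This is an inexpensive form of data assimilation, and it suits gas pipelines, whose state is needed for control but is only partly measured. For quasilinear hyperbolic equations there are two obstacles to a proof of such synchronization. A time-dependent flow can feed energy into the estimation error, and the observer may form shocks even if the true flow does not.

Observers whose feedback is proportional to the measured error go back to Luenberger \cite{Luenberger}. With measurements inside the domain they have been analyzed for the wave equation in \cite{CCBM}, for kinetic formulations of conservation laws in \cite{BMPS}, and for viscous compressible fluids in \cite{AAR,Feireisl}. High-gain observers for hyperbolic systems with a triangular structure are constructed in \cite{KBP}. For observers on gas networks that use nodal measurements we refer to \cite{GG,GK}.

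We consider the barotropic Euler equations in the form
\begin{equation}\label{eq:sys}
\dt\rho+\dx m=0,\qquad \dt v+\dx h=-\gamma|v|v .
\end{equation}
The state $u=(\rho,v)$ consists of density and velocity, $m=\rho v$ is the mass flow, $h=\frac12v^2+P'(\rho)$ is the specific enthalpy, and $\gamma\ge0$ is the friction coefficient. The pressure potential $P$ and the pressure law $p$ are related by $p'(\rho)=\rho P''(\rho)$. One of the fields $v$, $\rho$, $m$ is measured everywhere, and the estimate $\hat u=(\hat\rho,\hat v)$ solves
\begin{equation}\label{eq:obs}
\dt\hat\rho+\dx\hat m=\cL_\rho,\qquad \dt\hat v+\dx\hat h=-\gamma|\hat v|\hat v+\cL_v .
\end{equation}
The terms $\cL_\rho,\cL_v$ may contain the measured field but not its derivatives. The basic example is $\cL_\rho=0$, $\cL_v=\mu(v-\hat v)$, with a nudging parameter $\mu>0$.

The closest earlier work is that of Giesselmann, Gugat and Kunkel \cite{GGK}; see also \cite{Kunkel}. They introduce one observer for each of the three fields. Their main theorem \cite[Theorem~4.2]{GGK} gives exponential decay of $\|\hat u-u\|_{L^2}$ on a single pipe, provided that $v$, $\hat v$ and $\dt u$ are sufficiently small and that the observer has a Lipschitz solution obeying a priori bounds. They extend it to star-shaped networks. For velocity and density measurements they also construct such solutions on a finite time interval, for data whose distance from a state at rest is small in terms of the length of the interval. The recent analysis of a fully discrete velocity observer by Chaumet and Giesselmann \cite{CG} is set on a single pipe and uses the same smallness conditions.

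Our main result, Theorem~\ref{thm:main}, removes the smallness conditions on the flow. Let $u$ be any uniformly subsonic solution with Lipschitz constant $L$, on a finite or infinite time interval. We prove exponential synchronization in three situations.
\begin{itemize}
\item On a single pipe it holds for all three observers of \cite{GGK} if $\mu\ge C_*(L+\sqrt L)$.
\item On an arbitrary network, cycles included, it holds for the mass flow observer of \cite{GGK} if $\mu\ge C_*(1+L)$ and $h$ is prescribed at some boundary node.
\item On the same networks it holds for a modified velocity observer, and on trees with at most one boundary condition for $h$ it holds for a modified density observer. Here the decay rate is proportional to $\mu$, whereas the rate obtained in \cite{GGK} deteriorates for large $\mu$.
\end{itemize}
In each case the existence of the observer solution on the whole time interval is part of the conclusion. For this we need the initial error to be small in the maximum norm, by an amount that does not depend on the time horizon.

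The analysis in \cite{GGK} rests on the relative energy \cite{Dafermos,EG}, augmented by a cross term as in \cite{EK}. We use this idea on networks. There we combine it with a dual parabolic problem in the case of mass flow measurements. In the other two cases we feed back an antiderivative of the measured error. This adds stiffness as well as damping to the error equation, a mechanism for rapid decay that is familiar from backstepping \cite{SCK}. On a single pipe we argue differently. For $\mu$ above the threshold the error solves a two-velocity kinetic equation of Goldstein--Kac type \cite{Kac} with positive jump rates. It therefore contracts in $L^1$, as for monotone relaxation systems \cite{Natalini}, and Doeblin's argument, in the form used for kinetic equations in \cite{CCEY}, makes the contraction strict.

Section~\ref{sec:setup} introduces the setting and the observers. Section~\ref{sec:existence} contains local existence and a Lipschitz bound that is uniform in time. In Section~\ref{sec:sync} we state and prove the synchronization theorem and discuss its hypotheses.

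\section{General setup and Luenberger observers}\label{sec:setup}

Let $p$ be smooth on $(0,\infty)$ with $p'>0$, and let $a(\rho)=\sqrt{p'(\rho)}$ be the speed of sound. The set of subsonic states is $\Omega=\{(\rho,v):\rho>0,\ |v|<a(\rho)\}$. It is exactly the set on which the matrix
\[
Q(u):=\frac{\partial(h,m)}{\partial(\rho,v)}=\begin{pmatrix}P''(\rho)&v\\ v&\rho\end{pmatrix}
\]
is positive definite.

A network is a finite connected directed graph $(\V,\E)$ in which each edge $e$ joins two different nodes and is identified with $(0,\ell^e)$. We write $\E(\nu)$ for the set of edges at the node $\nu$, and we put $s^e(\nu)=-1$ if $e$ starts at $\nu$ and $s^e(\nu)=1$ if $e$ ends there. The nodes of degree one are the boundary nodes. They are divided into two sets $\V_m$ and $\V_h$. The \emph{node conditions} are
\begin{equation}\label{eq:nodes}
\begin{gathered}
\sum_{e\in\E(\nu)}s^e(\nu)m^e(t,\nu)=0,\qquad h^e(t,\nu)\text{ is independent of }e\in\E(\nu)\qquad\text{at inner nodes},\\
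m(t,\nu)=m_b(t,\nu)\quad\text{for }\nu\in\V_m,\qquad h(t,\nu)=h_b(t,\nu)\quad\text{for }\nu\in\V_h .
\end{gathered}
\end{equation}
They are imposed on $u$ and on $\hat u$ with the same boundary data. A \emph{solution} is Lipschitz in $(t,x)$ on each edge, satisfies the equations almost everywhere, and satisfies \eqref{eq:nodes}. Derivatives are taken edge by edge. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\E)$, and $\Lip(u)=\max\{\|\dt u\|_\infty,\|\dx u\|_\infty\}$.

We fix compact sets $K\subset K'\subset\Omega$ with $K$ in the interior of $K'$. \emph{The letters $C,c$ denote positive constants that depend only on the network, $p$, $\gamma$, $K$ and $K'$.} The same holds for the constants implied by $O(\cdot)$. Our only assumption on the flow is the following.
\begin{itemize}
\item[(A)] $u$ is a solution of \eqref{eq:sys} on $[0,T)$, $0<T\le\infty$, with values in $K$ and $\Lip(u)\le L$, where $L>0$.
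\end{itemize}
It is in force throughout. The second equation in \eqref{eq:sys} gives
\begin{equation}\label{eq:fric}
\gamma v^2\le CL,\qquad\text{hence}\qquad \gamma|v|\le C\sqrt L .
\end{equation}

Let $\tilde P$ be a primitive of $a(\rho)/\rho$. The observers of \cite{GGK} for measurements of $v$, $\rho$ and $m$ are
\begin{align}
\cL_\rho&=0,&\cL_v&=\mu(v-\hat v),\label{eq:Ov}\\
\cL_\rho&=\mu\frac{\hat\rho}{a(\hat\rho)}\big(\tilde P(\rho)-\tilde P(\hat\rho)\big),&\cL_v&=0,\label{eq:Orho}\\
\cL_\rho&=0,&\cL_v&=\mu(m-\hat m).\label{eq:Om}
\end{align}

To define the modified observers we need antiderivatives on the network. Let $H^1(\E)$ be the space of functions that are $H^1$ on each edge, and let
\begin{align*}
X_h&=\{\varphi\in H^1(\E):\ \varphi\text{ is continuous at all nodes and vanishes on }\V_h\},\\
X_m&=\Big\{\psi\in H^1(\E):\ \sum\nolimits_{e\in\E(\nu)}s^e(\nu)\psi^e(\nu)=0\text{ for all }\nu\notin\V_h\Big\}.
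\end{align*}
Then
\begin{equation}\label{eq:ibp}
\ip{\dx\varphi}{\psi}=-\ip{\varphi}{\dx\psi}\qquad\text{for }\varphi\in X_h,\ \psi\in X_m .
\end{equation}
We consider two conditions on the network.
\begin{itemize}
\item[(N1)] $\V_h$ is not empty.
\item[(N2)] The network is a tree and $\V_h$ contains at most one node.
\end{itemize}
Under (N1) the map $\dx$ is injective on $X_h$, by connectedness. Under (N2) it is injective on $X_m$, as one sees by removing leaves outside $\V_h$ one after the other. Let $X$ be the respective space. Compactness of $H^1\subset L^2$ gives the Poincar\'e inequality $\|y\|_\infty\le C\|\dx y\|$ on $X$. Hence for $f\in L^2(\E)$ there is a unique $If\in X$ that minimizes $\|\dx If-f\|$. We write $I=I_h$ if $X=X_h$ and $I=I_m$ if $X=X_m$. On a single pipe with one boundary condition of each type these are ordinary antiderivatives.

The function $\dx If$ is the orthogonal projection of $f$ onto $\dx X$. Since $X$ contains all test functions supported inside an edge, $f-\dx If$ is constant on each edge. It follows that
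\begin{equation}\label{eq:I}
I\dx y=y\ \ (y\in X),\qquad \|\dx If\|\le\|f\|,\qquad \|If\|_\infty\le C\|f\|,\qquad\|\dx If\|_\infty\le C\|f\|_\infty .
\end{equation}
The modified observers, for velocity measurements under (N1) and for density measurements under (N2), are
\begin{gather}
\cL_\rho=-\frac{\mu\hat v}{P''(\hat\rho)}(v-\hat v)-\mu^2I_h(v-\hat v),\qquad
\cL_v=\mu(v-\hat v)-\gamma(|v|v-|\hat v|\hat v),\label{eq:Ov+}\\
\cL_\rho=\mu(\rho-\hat\rho),\qquad
\cL_v=-\frac{\mu\hat v}{\hat\rho}(\rho-\hat\rho)-\mu^2I_m(\rho-\hat\rho).\label{eq:Orho+}
\end{gather}
They use the same data as \eqref{eq:Ov} and \eqref{eq:Orho}.

Finally we write down the error system. Put
\[
\tu=(r,w)=\hat u-u,\qquad \eta=\hat h-h,\qquad q=\hat m-m,\qquad g=2\gamma\int_0^1|v+sw|\,ds\ge0 .
\]
Then
\begin{equation}\label{eq:err}
\dt r+\dx q=\cL_\rho,\qquad \dt w+\dx\eta=-gw+\cL_v,\qquad \eta(t)\in X_h,\quad q(t)\in X_m,
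\end{equation}
and
\begin{equation}\label{eq:roe}
\begin{pmatrix}\eta\\ q\end{pmatrix}=\begin{pmatrix}A&\bar v\\ \bar v&\bar\rho\end{pmatrix}\begin{pmatrix}r\\ w\end{pmatrix},
\qquad\text{where}\quad
\begin{pmatrix}A&\bar v\\ \bar v&\bar\rho\end{pmatrix}:=\int_0^1Q(u+s\tu)\,ds .
\end{equation}
For the modified observers, \eqref{eq:err} and \eqref{eq:I} give
\begin{equation}\label{eq:dtI}
\dt I_hw=-\eta-\mu I_hw\quad\text{for \eqref{eq:Ov+}},\qquad \dt I_mr=-q-\mu I_mr\quad\text{for \eqref{eq:Orho+}}.
\end{equation}

\section{Existence of solutions}\label{sec:existence}

This section applies to all five observers. We only consider states with $\|\tu\|_\infty\le\delta$, where $\delta$ is at least so small that $K'$ contains the $\delta$-neighborhood of $K$.

\subsection{Observer system in Riemann invariants}

Let $R_\pm=\tilde P(\rho)\pm v$, $S_\pm=\tilde P(\hat\rho)\pm\hat v$ and $E=S-R$. Then $|E|$ is comparable to $|\tu|$, and $\Lip(S)$ is comparable to $\Lip(\hat u)$. The characteristic speeds $\hat\lambda_\pm=\hat v\pm a(\hat\rho)$ satisfy $c\le\pm\hat\lambda_\pm\le C$, and so do the speeds $\lambda_\pm$ of $u$. With $D_\pm=\dt+\hat\lambda_\pm\dx$, system \eqref{eq:obs} becomes
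\begin{equation}\label{eq:RI}
D_\pm S_\pm=G_\pm:=\tilde P'(\hat\rho)\cL_\rho\pm(\cL_v-\gamma|\hat v|\hat v).
\end{equation}
The source has the form
\begin{equation}\label{eq:G}
G_\pm=\mp\gamma|\hat v|\hat v+\mu F_\pm(R,E)+\mu^2W_\pm ,
\end{equation}
except that for \eqref{eq:Ov+} the friction term contains $v$ instead of $\hat v$. The nonlocal term $W_\pm$ equals $\tilde P'(\hat\rho)I_hw$ for \eqref{eq:Ov+}, equals $\pm I_mr$ for \eqref{eq:Orho+}, and vanishes otherwise. The functions $F_\pm$ are smooth, with $F_\pm(R,0)=0$.

The differentials of $h$ and $m$ are
\begin{equation}\label{eq:dhdm}
dh=\tfrac12\big(|\lambda_+|\,dR_++|\lambda_-|\,dR_-\big),\qquad
dm=\frac{\rho}{2a}\big(|\lambda_+|\,dR_+-|\lambda_-|\,dR_-\big).
\end{equation}
Put $d_\pm=-\partial F_\pm/\partial E_\pm(R,0)$. One finds $d_\pm=\frac12$ for \eqref{eq:Ov} and \eqref{eq:Orho}, $d_\pm=\rho|\lambda_\pm|/(2a)$ for \eqref{eq:Om}, and $d_\pm=(a\mp v)/(2a)$ for \eqref{eq:Ov+} and \eqref{eq:Orho+}. Thus in all cases
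\begin{equation}\label{eq:d}
c\le d_\pm\le C .
\end{equation}
By \eqref{eq:fric} we also have
\begin{equation}\label{eq:Gbound}
|G_\pm|\le CL\qquad\text{if $\delta$ is small in terms of $\mu$ and $L$.}
\end{equation}

\subsection{Coupling and boundary conditions in Riemann invariants}

At a node we call an invariant \emph{incoming} if it travels towards the node, and \emph{outgoing} otherwise.

\begin{lem}\label{lem:nodes}
For $|E|\le c$, the node conditions for $\hat u$ at a node $\nu$ are equivalent to $E_\out=\Psi_\nu(R,E_\inn)$. Here $R$ is the vector of traces at $\nu$, and $\Psi_\nu$ is a smooth function with derivatives $O(1)$ and $\Psi_\nu(R,0)=0$.
\end{lem}

\begin{proof}
Write the conditions in terms of $\eta$ and $q$, as in \eqref{eq:err}. They are smooth equations for $(R,E)$ that hold at $E=0$. Linearize in $E$ at $E=0$ and put $J=|\lambda|\,dE$ for each invariant. By \eqref{eq:dhdm} we obtain $J_\out=\pm J_\inn$ at a boundary node. At an inner node we obtain, with a common value $dh$,
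\[
J^e_\out+J^e_\inn=2\,dh,\qquad \sum_{e\in\E(\nu)}\frac{\rho^e}{a^e}(J^e_\out-J^e_\inn)=0 .
\]
This system has the unique solution
\begin{equation}\label{eq:scatter}
J^e_\out=2\,\frac{\sum_f(\rho^f/a^f)J^f_\inn}{\sum_f\rho^f/a^f}-J^e_\inn .
\end{equation}
The implicit function theorem applies, uniformly in $R$ because $K$ is compact.
\end{proof}

\subsection{Local existence and a uniform Lipschitz bound}

Local solutions are obtained by the usual iteration along characteristics, cf.\ \cite{GU,GGK}. We give the proof because we need large data and a nonlocal source.

\begin{lem}\label{lem:local}
There is a constant $C_0\ge1$, independent of $\mu$ and $L$, with the following property. Let $N\ge C_0L$, and let $\delta$ be small in terms of $\mu$ and $L$. Then there is $t_*=t_*(\mu,L,N,\delta)>0$ such that every state $\hat u(t_0)$ satisfying the node conditions and
\[
\|\tu(t_0)\|_\infty\le\delta/C_0,\qquad\|\dx\hat u(t_0)\|_\infty\le N/C_0
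\]
gives rise to a unique solution of \eqref{eq:obs} on $[t_0,t_1]$, whenever $t_1<T$ and $t_1-t_0\le t_*$. This solution satisfies $\|\tu\|_\infty\le\delta$ and $\Lip(\hat u)\le N$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the set of all $S$ with the given initial value, $\|S-R\|_\infty\le c\delta$ and $\Lip(S)\le cN$. Here $c$ is chosen so that these bounds imply the asserted ones. The set $\mathcal M$ is complete in the maximum norm. It contains the function that is constant in time if $C_0$ is large and $t_*$ is small. Let $C'$ denote constants that may also depend on $\mu$ and $N$. By \eqref{eq:I}, \eqref{eq:G} and \eqref{eq:Gbound}, for $S,S'\in\mathcal M$ we have
\[
|G[S]|\le CL,\qquad|\dx G[S]|\le C',\qquad\|G[S]-G[S']\|_\infty\le C'\|S-S'\|_\infty .
\]

For $S\in\mathcal M$ define $S^\sharp$ by $\dt S^\sharp_\pm+\hat\lambda_\pm(S)\dx S^\sharp_\pm=G_\pm[S]$, the initial value, and the node relations of Lemma~\ref{lem:nodes}. For small $t_*$ no characteristic crosses a whole edge. So the incoming traces are found by integration from the initial time, the outgoing traces from $\Psi_\nu$, and the remaining values by a second integration. This gives
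\[
\|S^\sharp-R\|_\infty\le C\delta/C_0+CLt_* .
\]
The function $S^\sharp$ is continuous because the initial value satisfies the node conditions. The foot point or entry time of a backward characteristic depends on its end point with Lipschitz constant at most $C\exp(CNt_*)$, which is $O(1)$ for $Nt_*\le1$. Going through the same three steps, and using the equation for the time derivative, we obtain
\[
\Lip(S^\sharp)\le C(N/C_0+L)+C't_* .
\]
Since $L\le N/C_0$, we can choose first $C_0$ and then $t_*$ such that $S^\sharp\in\mathcal M$.

The difference $S^\sharp-(S')^\sharp$ vanishes initially, and its outgoing traces are bounded by $C$ times its incoming traces. It solves transport equations with the speeds $\hat\lambda_\pm(S)$ and the sources
\[
G_\pm[S]-G_\pm[S']-\big(\hat\lambda_\pm(S)-\hat\lambda_\pm(S')\big)\dx (S')^\sharp_\pm .
\]
Hence $\|S^\sharp-(S')^\sharp\|_\infty\le C't_*\|S-S'\|_\infty$, and the map is a contraction for small $t_*$. The same estimate on short time intervals shows that any two solutions coincide.
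\end{proof}

Each application of Lemma~\ref{lem:local} may increase the Lipschitz constant by the factor $C_0$. The next lemma shows that this loss does not accumulate as long as the error is small.

\begin{lem}\label{lem:lip}
There is a constant $C_3\ge1$, independent of $\mu$ and $L$, with the following property. Suppose that the network is a single pipe or that $\mu\ge C_3$. Let $N\ge L$, and let $\delta$ be small in terms of $\mu$, $L$ and $N$. If $\hat u$ is a solution of \eqref{eq:obs} on $[0,t_1]$ with $\|\tu\|_\infty\le\delta$, $\Lip(\hat u)\le N$ and $\|\dx\hat u(0)\|_\infty\le L$, then
\begin{equation}\label{eq:lip}
\Lip(\hat u)\le C_3\Big(L+\frac L\mu+\frac{N(N+\sqrt L)}{\mu}\Big).
\end{equation}
\end{lem}

\begin{proof}
For small $\tau>0$ and $t\le t_1-\tau$ let $\Delta f(t)=(f(t+\tau)-f(t))/\tau$. In this proof $o(1)$ stands for terms bounded by $C(\mu,L,N)(\delta+\tau)$.

\emph{Step 1: the equation for difference quotients.} From \eqref{eq:RI} we get $D_\pm\Delta S_\pm=\Delta G_\pm+O(N^2)$. By \eqref{eq:fric}, friction contributes $O(\sqrt LN)+o(1)$ to $\Delta G_\pm$. By \eqref{eq:I} and \eqref{eq:dtI}, $\Delta W_\pm=o(1)$. Since $F_\pm(R,0)=0$,
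\[
\Delta F_\pm=-d_\pm\Delta E_\pm+d'_\pm\Delta E_\mp+o(1),\qquad d_\pm':=\frac{\partial F_\pm}{\partial E_\mp}(R,0).
\]
Moreover $\Delta E_\pm=\Delta S_\pm+O(L)$. Therefore
\begin{equation}\label{eq:diffq}
(D_\pm+\mu d_\pm)\big(|\hat\lambda_\pm|\Delta S_\pm\big)=\mu|\hat\lambda_\pm|d'_\pm\Delta E_\mp+O(\mu L+N^2+\sqrt LN)+o(1).
\end{equation}

\emph{Step 2: removal of the coupling term.} We write the coupling term as a derivative along the characteristic, a device that goes back to Lax \cite{Lax}. Let $\bar E(t)=\tau^{-1}\int_t^{t+\tau}E(s)\,ds$, so that $\Delta E=\dt\bar E$ and $\bar E=o(1)$. Subtracting the equations for $S$ and $R$ gives $D_\mp E_\mp=o(1)$, and hence $D_\mp\bar E_\mp=o(1)$. We have $(\hat\lambda_\pm-\hat\lambda_\mp)\dt=\hat\lambda_\pm D_\mp-\hat\lambda_\mp D_\pm$. It follows that
\[
\mu|\hat\lambda_\pm|d'_\pm\Delta E_\mp=D_\pm(\omega_\pm\bar E_\mp)+o(1),\qquad
\omega_\pm:=-\frac{\mu|\hat\lambda_\pm|d'_\pm\hat\lambda_\mp}{\hat\lambda_\pm-\hat\lambda_\mp}.
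\]
The Lipschitz functions $J_\pm:=|\hat\lambda_\pm|\Delta S_\pm-\omega_\pm\bar E_\mp=|\hat\lambda_\pm|\Delta S_\pm+o(1)$ thus satisfy
\begin{equation}\label{eq:J}
(D_\pm+\mu d_\pm)J_\pm=O(\mu L+N^2+\sqrt LN)+o(1).
\end{equation}

\emph{Step 3: initial and node values.} Choose $\delta$ and $\tau$ so small that all terms $o(1)$ in this proof are at most $\min\{1,\mu\}L$. Lemma~\ref{lem:local}, applied with $C_0L$ and $C_0\delta$ in place of $N$ and $\delta$, gives $|J_\pm(0,\cdot)|\le CL$ for small $\tau$. By \eqref{eq:dhdm},
\[
\Delta\hat h=\tfrac12(J_++J_-)+o(1),\qquad\Delta\hat m=\frac{\hat\rho}{2a(\hat\rho)}(J_+-J_-)+o(1).
\]
The boundary data are traces of $m$ and $h$, so their difference quotients are $O(L)$. Hence $|J_\out|\le|J_\inn|+CL$ at boundary nodes. At inner nodes, the computation leading to \eqref{eq:scatter} gives $|J^e_\out|\le3\max_f|J^f_\inn|+CL$.

\emph{Step 4: integration.} Let $B=C(L+N(N+\sqrt L)/\mu)$, with $C$ so large that $|J_\pm(0,\cdot)|\le B$ and that the right-hand side of \eqref{eq:J} is bounded by $\mu d_\pm B$. By \eqref{eq:d}, $(|J_\pm|-B)_+$ decays at least at the rate $c\mu$ along almost every characteristic, and by continuity along every one. In crossing a whole edge it is multiplied by at most $\theta=\exp(-c\mu)$.

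Let $M$ be the maximum of $(|J_\inn|-B)_+$ over all incoming traces and all times. A characteristic arriving at a node starts either at $t=0$ or at the other end of its edge. On a single pipe this gives $M\le\theta(M+CL)$, so $M\le CL/\mu$. On a network it gives $M\le\theta(3M+2B+CL)$, so $M\le CB$ as soon as $\theta\le\frac16$. In both cases $\|J\|_\infty\le C(B+L/\mu)$. Letting $\tau\to0$ bounds $\dt S$. The bound on $\dx S$ follows from \eqref{eq:RI} and \eqref{eq:Gbound}.
\end{proof}

\section{Exponential synchronization}\label{sec:sync}

We distinguish three cases.
\begin{itemize}
\item[(i)] The network is a single pipe, with $m$ prescribed at one end and $h$ at the other. The observer is \eqref{eq:Ov}, \eqref{eq:Orho} or \eqref{eq:Om}.
\item[(ii)] The network satisfies (N1), and the observer is \eqref{eq:Om}.
\item[(iii)] The network satisfies (N1) and the observer is \eqref{eq:Ov+}, or the network satisfies (N2) and the observer is \eqref{eq:Orho+}.
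\end{itemize}
Case (i) is the setting of \cite[Theorem~4.2]{GGK}.

\begin{thm}\label{thm:main}
Let $K\subset\Omega$ be compact. There is a constant $C_*$, depending only on $K$, the network, $p$ and $\gamma$, with the following property. Let $L>0$ be arbitrary, and let
\[
\mu\ge C_*(L+\sqrt L)\quad\text{in case \textup{(i)}},\qquad \mu\ge C_*(1+L)\quad\text{in cases \textup{(ii)} and \textup{(iii)}}.
\]
Then there are $\varepsilon,C_1,C_2>0$ such that the following holds for every $T\le\infty$ and every flow $u$ satisfying \textup{(A)}. If $\hat u_0$ is Lipschitz on each edge, satisfies the node conditions at $t=0$, and
\[
\|\dx\hat u_0\|_\infty\le L,\qquad\|\hat u_0-u(0)\|_\infty\le\varepsilon,
\]
then \eqref{eq:obs} has a unique solution on $[0,T)$ with $\hat u(0)=\hat u_0$. It satisfies $\Lip(\hat u)\le C(1+1/\mu)L$ and
\begin{equation}\label{eq:decay}
\|\hat u(t)-u(t)\|\le C_1\exp(-C_2t)\,\|\hat u(0)-u(0)\|\qquad\text{for }0\le t<T .
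\end{equation}
One can take $C_1=C\mu$ and $C_2=c/\mu$ in case \textup{(ii)}, and $C_1=C\mu$ and $C_2=c\mu$ in case \textup{(iii)}.
\end{thm}

\begin{remark}
The Mach number may be arbitrarily close to one, and $L$ may be arbitrarily large. In the other direction, \eqref{eq:sys} implies $|\dx u|\le C(|\dt u|+\gamma v^2)$. So for every fixed $\mu>0$, case (i) includes all flows with sufficiently small $v$ and $\dt u$, which is the regime of \cite{GGK}. By \eqref{eq:interp} below, the error also decays exponentially in the maximum norm.
\end{remark}

\subsection{General strategy of the proof of Theorem~\ref{thm:main}}

We call a solution $\hat u$ \emph{admissible} if at every point the segment from $u$ to $\hat u$ lies in $K'$. The matrix in \eqref{eq:roe} is then bounded and uniformly positive definite. The main work is the following estimate. In cases (i) and (ii) it does not require the error to be small.

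\begin{prop}\label{prop:decay}
Let $N\ge L$, and let $\hat u$ be an admissible solution of \eqref{eq:obs} on $[0,t_1]$ with $\Lip(\hat u)\le N$. For suitable constants $C,c$, suppose that $\mu\ge CN$ in case \textup{(i)}, that $\mu\ge C(1+N)$ in cases \textup{(ii)} and \textup{(iii)}, and in addition that $\|\tu\|_\infty\le c$ in case \textup{(iii)}. Then \eqref{eq:decay} holds on $[0,t_1]$. The constants $C_1,C_2$ are independent of $t_1$, $u$ and $\hat u$, and in cases \textup{(ii)} and \textup{(iii)} they have the form stated in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:decay}]
Put $N=2C_0C_3(L+L/\mu)$. The hypothesis on $\mu$ gives $(N+\sqrt L)/\mu\le C/C_*$ for $C_*\ge1$. We may therefore fix $C_*$ so that the conditions on $\mu$ in Lemma~\ref{lem:lip} and Proposition~\ref{prop:decay} hold, and so that the right-hand side of \eqref{eq:lip} is at most $N/C_0$. Next fix $\delta\le1$ so small that Lemmas~\ref{lem:local} and~\ref{lem:lip} and Proposition~\ref{prop:decay} apply, and let $t_*$ be given by Lemma~\ref{lem:local}.

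A function bounded by one and with Lipschitz constant at most $2N$ stays above half its maximal modulus on an interval whose length is proportional to that maximum. Hence
\begin{equation}\label{eq:interp}
\|\tu(t)\|_\infty\le C(1+N)^{1/3}\|\tu(t)\|^{2/3}
\end{equation}
whenever $\|\tu\|_\infty\le\delta$ and $\Lip(\hat u)\le N$. Choose $\varepsilon\le\delta/C_0$ so small that \eqref{eq:decay} and \eqref{eq:interp} imply $\|\tu(t)\|_\infty\le\delta/C_0$.

The initial value satisfies the hypotheses of Lemma~\ref{lem:local}. Suppose that the solution has been constructed on $[0,t_1]$ with $\|\tu\|_\infty\le\delta$ and $\Lip(\hat u)\le N$. Proposition~\ref{prop:decay} and Lemma~\ref{lem:lip} improve these bounds to $\delta/C_0$ and $N/C_0$. Lemma~\ref{lem:local} then extends the solution by the fixed time $t_*$, or up to $T$, with the bounds $\delta$ and $N$. The theorem follows by induction.
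\end{proof}

On networks we use the energy $\cH(u)=\int_\E(\frac12\rho v^2+P(\rho))\,dx$ and the relative energy
\[
\cH(\hat u|u)=\cH(\hat u)-\cH(u)-\ip{\cH'(u)}{\tu}.
\]
Since $\cH'=(h,m)$ and $\cH''=Q$, Taylor's formula gives $c\|\tu\|^2\le\cH(\hat u|u)\le C\|\tu\|^2$ for admissible $\hat u$. As in \cite[Lemma~4.5]{GGK},
\[
\ddt\cH(\hat u|u)=\ip{\eta}{\dt r}+\ip{q}{\dt w}+\ip{\cH'(\hat u)-\cH'(u)-Q(u)\tu}{\dt u}.
\]
By \eqref{eq:err} and \eqref{eq:ibp} this yields, for almost every $t$,
\begin{equation}\label{eq:dtH}
\ddt\cH(\hat u|u)\le\ip{\eta}{\cL_\rho}+\ip{q}{\cL_v-gw}+C\|\dt u\|_\infty\|\tu\|^2 .
\end{equation}

\subsection{Proof for a single pipe}

We prove Proposition~\ref{prop:decay} in case (i). In this subsection $C'$ and $\theta$ denote positive constants that may also depend on $\mu$.

\emph{Step 1: a kinetic equation for the error.} Both systems are invariant under $x\mapsto\ell-x$, $v\mapsto-v$. We may therefore assume that the quantity prescribed at $x=0$ is $m$ for the observers \eqref{eq:Ov} and \eqref{eq:Om}, and $h$ for \eqref{eq:Orho}. With the coefficients of \eqref{eq:roe}, put
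\[
Z=\sqrt{A/\bar\rho},\qquad b_\pm=\sqrt{A\bar\rho}\pm\bar v,\qquad\vartheta_\pm=(\dt\pm b_\pm\dx)\log Z .
\]
Then $c\le Z,b_\pm\le C$ and $|\vartheta_\pm|+|\dt b_\pm|\le CN$. For \eqref{eq:Ov} and \eqref{eq:Om} let $f_\pm=\frac12(r\pm w/Z)$, so that
\[
r=f_++f_-,\quad q=b_+f_+-b_-f_-,\quad w=Z(f_+-f_-),\quad\eta=Z(b_+f_++b_-f_-).
\]
For \eqref{eq:Orho} let $f_\pm=\frac12(w\pm Zr)$, so that
\[
w=f_++f_-,\quad\eta=b_+f_+-b_-f_-,\quad r=(f_+-f_-)/Z,\quad q=(b_+f_++b_-f_-)/Z .
\]
Inserting this into \eqref{eq:err} gives, in all three cases,
\begin{equation}\label{eq:kin}
\begin{gathered}
\dt f_\pm\pm\dx(b_\pm f_\pm)=-k_\pm f_\pm+k_\mp f_\mp-k_0(f_++f_-),\\
b_+f_+=b_-f_-\ \text{ at }x=0,\qquad b_+f_+=-b_-f_-\ \text{ at }x=\ell,
\end{gathered}
\end{equation}
where
\begin{alignat*}{3}
2k_\pm&=\mu+g+\vartheta_\pm,&\qquad k_0&=0&\qquad&\text{for \eqref{eq:Ov}},\\
2k_\pm&=\mu b_\pm/Z+g+\vartheta_\pm,& k_0&=0&&\text{for \eqref{eq:Om}},\\
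2k_\pm&=\frac{\mu}{\tilde P'(\hat\rho)}\int_0^1\tilde P'(\rho+sr)\,ds-\vartheta_\pm,& k_0&=g/2&&\text{for \eqref{eq:Orho}}.
\end{alignat*}
No term has been neglected. If $\mu\ge CN$ with $C$ large, then
\begin{equation}\label{eq:rates}
c\mu+|\dt b_\pm|/b_\pm\le k_\pm\le C',\qquad0\le k_0\le C .
\end{equation}

\emph{Step 2: unfolding.} On the circle $\mathbb T=\R/4\ell\mathbb Z$ define
\[
(f,b,k)(t,\pm x)=(f_\pm,b_\pm,k_\pm)(t,x),\qquad k_0(t,-x)=k_0(t,x)\qquad(0<x<\ell).
\]
Extend $b$, $k$, $k_0$ with period $2\ell$, and extend $f$ by $f(t,y+2\ell)=-f(t,y)$. Then $\int_{\mathbb T}f\,dy=0$. The boundary conditions in \eqref{eq:kin} say that $bf$ is continuous on $\mathbb T$, and the equations become
\begin{equation}\label{eq:circle}
\dt f+\partial_y(bf)+(k+k_0)f=\cK f,\qquad(\cK f)(y):=(kf)(-y)+(k_0f)(2\ell-y).
\end{equation}
The operator $\cK=\cK(t)$ preserves positivity, and $\int\cK f=\int(k+k_0)f$.

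The speed $b$ is Lipschitz except for jumps at the multiples of $\ell$, and $b\ge b_0$ for a constant $b_0>0$. Its trajectories cross the jumps transversally and define a flow $Y(t;s,y)$ on $\R$ with $Y(s;s,y)=y$. Taking $y$ as the independent variable along trajectories, that is, solving $dt/dy=1/b$, one finds that $Y(t;s,\cdot)$ is bi-Lipschitz with
\begin{equation}\label{eq:jac}
\partial_yY(t;s,y)=\frac{b(t,Y(t;s,y))}{b(s,y)}\exp\Big(-\int_s^t\frac{\dt b}{b}(\sigma,Y(\sigma;s,y))\,d\sigma\Big)\qquad\text{for a.e.\ }y .
\end{equation}

Let $U_0(t,s)$ be the solution operator of \eqref{eq:circle} with right-hand side zero. It multiplies by $\exp(-\int(k+k_0))$ along trajectories and pushes forward by the flow. For its solutions, \eqref{eq:rates} gives
\[
\ddt\int bf^2=\int\big(\dt b-2b(k+k_0)\big)f^2\le-c\mu\int bf^2 .
\]
We can thus fix $T_1=T_1(\mu)\ge2\ell/b_0$ such that $U_0(s+T_1,s)$ has norm at most $\frac12$ on $L^2(\mathbb T)$. The solution operator $U$ of \eqref{eq:circle} on $L^1(\mathbb T)$ is given by the Duhamel series
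\[
U=\sum_{n\ge0}U_n,\qquad U_{n+1}(t,s)=\int_s^tU_0(t,\sigma)\cK(\sigma)U_n(\sigma,s)\,d\sigma .
\]
Every $U_n$ preserves positivity, and $U$ preserves the integral. In particular $U$ does not increase the $L^1$-norm.

\emph{Step 3: the term with one jump.} We claim that for $0\le\phi\in L^1(\mathbb T)$, almost everywhere on $\mathbb T$,
\begin{equation}\label{eq:doeblin}
U_1(t,s)\phi\le C'\int\phi\quad\text{for }0\le t-s\le T_1,\qquad U_1(s+T_1,s)\phi\ge\theta\int\phi .
\end{equation}
For $j\in\{0,2\ell\}$ let $\Gamma_j(\sigma)=Y(t;\sigma,j-Y(\sigma;s,y))$. This is the final position of a particle that starts at $y$ and is reflected once, at time $\sigma$. Let $\pi_{j,y}$ be the image on $\mathbb T$ of Lebesgue measure on $[s,t]$ under $\Gamma_j$. By \eqref{eq:rates}, as measures on $\mathbb T$,
\[
\frac1{C'}\int\pi_{0,y}\,\phi(y)\,dy\le U_1(t,s)\phi\le C'\int(\pi_{0,y}+\pi_{2\ell,y})\,\phi(y)\,dy .
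\]
For $\sigma<\sigma'$ we have $\Gamma_j(\sigma)=Y(t;\sigma',y_1)$ and $\Gamma_j(\sigma')=Y(t;\sigma',y_2)$, where
\[
y_1=Y(\sigma';\sigma,j-Y(\sigma;s,y)),\qquad y_2=j-Y(\sigma';s,y).
\]
These two points move away from $j-Y(\sigma;s,y)$ in opposite directions, so $2b_0(\sigma'-\sigma)\le y_1-y_2\le C(\sigma'-\sigma)$. By \eqref{eq:jac}, $\Gamma_j$ is decreasing with slope between $-C'$ and $-1/C'$. Its range has length at most $C'T_1$. Hence $\pi_{j,y}$ has a density bounded by $C'$. If $t-s=T_1$, then
\[
\Gamma_0(s)-\Gamma_0(t)=Y(t;s,-y)+Y(t;s,y)\ge2b_0T_1\ge4\ell .
\]
So $\Gamma_0$ covers the circle, and the density of $\pi_{0,y}$ is at least $1/C'$. This proves \eqref{eq:doeblin}.

\emph{Step 4: decay.} Since $f(s)$ has mean zero, its positive and negative parts both have mass $\frac12\|f(s)\|_{L^1}$. By \eqref{eq:doeblin}, their images under $U(s+T_1,s)$ are both at least $\frac\theta2\|f(s)\|_{L^1}$. Subtracting this constant from both images, we get
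\[
\|f(s+T_1)\|_{L^1}\le(1-4\ell\theta)\|f(s)\|_{L^1}.
\]
To pass to $L^2$, we apply Duhamel's formula twice:
\[
f(t)=U_0(t,s)f(s)+U_1(t,s)f(s)+\int_s^tU_1(t,\sigma)\cK(\sigma)f(\sigma)\,d\sigma .
\]
The upper bound in \eqref{eq:doeblin} gives $\|f(t)\|_{L^2}\le C'\|f(s)\|_{L^2}$ for $t-s\le T_1$, and
\[
\|f(s+T_1)\|_{L^2}\le\tfrac12\|f(s)\|_{L^2}+C'\|f(s)\|_{L^1}.
\]
Together with the geometric decay in $L^1$ this yields exponential decay in $L^2$. As $\|f\|_{L^2}$ is comparable to $\|\tu\|$, we obtain \eqref{eq:decay}. \qed

\subsection{Proof for networks and measurement of $m$}

We turn to case (ii). For large $\mu$ the density error approximately solves a drift-diffusion equation. The drift comes from friction and is not small, so an energy estimate alone does not give decay. We use instead the maximum principle for the dual equation. In this subsection subscripts denote derivatives, and $\mathcal D=\{\varphi\in X_h:\varphi_x\in X_m\}$. On $\mathcal D$ we have $\|\varphi_x\|^2\le\|\varphi\|\,\|\varphi_{xx}\|$ by \eqref{eq:ibp}, and hence $\|\varphi_x\|\le C\|\varphi_{xx}\|$.

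\begin{lem}\label{lem:par}
Assume \textup{(N1)} and $\mu\ge1$. Let $\alpha,\beta$ be functions with $c\le\alpha\le C$, $|\beta|\le C$ and $|\alpha_t|+|\beta_t|\le CN$, and let $F\in L^2(0,t';X_h)$. Then the problem
\[
\mu\varphi_t=\alpha\varphi_{xx}+\beta\varphi_x+F,\qquad\varphi(0)=0
\]
has a solution $\varphi\in L^2(0,t';\mathcal D)\cap H^1(0,t';X_h)$. With a constant independent of $t'$, it satisfies
\begin{equation}\label{eq:par}
\mu\sup_t\|\varphi_x\|^2+\int_0^{t'}\Big(\|\varphi_{xx}\|^2+\frac{\mu}{1+N}\|\varphi_{xt}\|^2\Big)dt\le C\int_0^{t'}\|F_x\|^2dt .
\end{equation}
\end{lem}

\begin{proof}
We use Galerkin approximations with the eigenfunctions of the self-adjoint operator $-\dx^2$ on $\mathcal D$. Testing with $-\varphi_{xx}$ and with $-\varphi_{xxt}$ gives
\begin{gather*}
\mu\ddt\|\varphi_x\|^2+c\|\varphi_{xx}\|^2\le C(\|\varphi\|^2+\|F\|^2),\\
\mu\|\varphi_{xt}\|^2+\ddt\ip{\tfrac12\alpha\varphi_{xx}+\beta\varphi_x}{\varphi_{xx}}
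\le CN\|\varphi_{xx}\|^2+C(\|\varphi_{xx}\|+\|F_x\|)\|\varphi_{xt}\| .
\end{gather*}
The scalar product in the second line vanishes at $t=0$ and is at least $-C\|\varphi_x\|^2$. Hence the left-hand side of \eqref{eq:par} is at most $C\int(\|\varphi\|^2+\|F_x\|^2)\,dt$. By Gronwall's lemma the approximations are bounded in $L^2(0,t';\mathcal D)\cap H^1(0,t';X_h)$. A subsequence converges weakly in this space, and strongly in $L^2$, to a solution that obeys the same estimate. It remains to show $\int\|\varphi\|^2dt\le C\int\|F_x\|^2dt$.

To this end we construct a barrier. Let $d(x)$ be the distance from $x$ to $\V_h$ in the network, let $n$ be the maximal degree of a node, and let $j(s)$ be the number of nodes $\nu$ with $d(\nu)<s$. Fix a constant $M\ge\sup|\beta|/\alpha$ and put
\[
B(x)=\Phi(d(x)),\qquad\Phi(s)=1+\int_0^s n^{-j(\sigma)}\exp(-(M+1)\sigma)\,d\sigma .
\]
Then $B$ is continuous, $1\le B\le C$, and $|B_x|\ge c$ almost everywhere. The function $\Phi$ is increasing and concave, and on each edge $d$ is concave with slope $\pm1$. Thus $B$ is concave on each edge, with $B_{xx}\le-(M+1)|B_x|$ in the sense of measures. At a node $\nu\notin\V_h$ the distance $d$ decreases along at least one edge. So the sum of the derivatives of $B$ in the directions leaving $\nu$ is at most $-\Phi'(d(\nu)-)+(n-1)\Phi'(d(\nu)+)\le0$. Integration by parts now gives
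\begin{equation}\label{eq:barrier}
\ip{B_x}{\chi_x}-\ip{(\beta/\alpha)B_x}{\chi}\ge\ip{|B_x|}{\chi}\qquad\text{for all }0\le\chi\in X_h .
\end{equation}

Choose $c_0>0$ with $c_0B\le\alpha|B_x|$, and let $\psi(t)\ge0$ solve $\mu\psi'=-c_0\psi+\|F(t)\|_\infty$, $\psi(0)=0$. By \eqref{eq:barrier}, the function $\bar\varphi=\psi B$ satisfies
\[
\mu\ip{\bar\varphi_t/\alpha}{\chi}+\ip{\bar\varphi_x}{\chi_x}-\ip{(\beta/\alpha)\bar\varphi_x}{\chi}\ge\ip{|F|/\alpha}{\chi}\qquad\text{for all }0\le\chi\in X_h .
\]
The functions $\pm\varphi$ satisfy the corresponding equality with $\pm F$ in place of $|F|$. We subtract and take $\chi=(\pm\varphi-\bar\varphi)_+\in X_h$. This yields $\mu\ddt\int\chi^2/\alpha\le C(1+\mu N)\|\chi\|^2$, and so $\chi=0$. Therefore $|\varphi|\le C\psi$. By Young's convolution inequality, $\int\psi^2dt\le c_0^{-2}\int\|F\|_\infty^2dt\le C\int\|F_x\|^2dt$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay} in case \textup{(ii)}]
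Put $\sigma=\bar v/\bar\rho$ and $\alpha=A-\bar v^2/\bar\rho\ge c$. By \eqref{eq:err} and \eqref{eq:roe},
\begin{equation}\label{eq:errm}
r_t+q_x=0,\qquad w_t+\eta_x=-gw-\mu q,\qquad\eta=\alpha r+\sigma q,\qquad w=q/\bar\rho-\sigma r .
\end{equation}
Define $\zeta(t)\in X_h$ by $\ip{\zeta_x}{\chi_x}=\ip{r}{\chi}$ for all $\chi\in X_h$. Then $\|\zeta_x\|\le C\|r\|$. Moreover $\ip{\zeta_{xt}}{\chi_x}=\ip{q}{\chi_x}$, so $\|\zeta_{xt}\|\le\|q\|$. Since $\eta\in X_h$,
\begin{align*}
\ddt\Big(\ip{\zeta_x}{w}+\frac\mu2\|\zeta_x\|^2\Big)&=\ip{\zeta_{xt}}{w}-\ip{r}{\eta}-\ip{\zeta_x}{gw}\\
&\le-c\|\tu\|^2+C\|q\|^2+C\|\zeta_x\|^2 .
\end{align*}
For a small constant $\kappa>0$, the functional
\[
\F=\cH(\hat u|u)+\kappa\mu\Big(\ip{\zeta_x}{w}+\frac\mu2\|\zeta_x\|^2\Big)
\]
is comparable to $\|\tu\|^2+\kappa\mu^2\|\zeta_x\|^2$. By \eqref{eq:dtH} it satisfies
\begin{equation}\label{eq:dtF}
\F'\le-(1-C\kappa)\mu\|q\|^2-\big(c\kappa\mu-C(1+N)\big)\|\tu\|^2+C\kappa\mu\|\zeta_x\|^2 .
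\end{equation}

We control the last term by duality. Fix $0\le s<t\le t_1$; all time integrals below are over $(s,t)$. Lemma~\ref{lem:par} with $\beta=g\sigma$ and time reversed provides a solution of
\[
\mu\varphi_t+\alpha\varphi_{xx}+g\sigma\varphi_x=-\zeta
\]
that vanishes at the final time. From \eqref{eq:errm} and \eqref{eq:ibp},
\begin{align*}
\ddt\big(\mu\ip{r}{\varphi}+\ip{w}{\varphi_x}\big)&=\mu\ip{r}{\varphi_t}+\ip{\eta}{\varphi_{xx}}-\ip{gw}{\varphi_x}+\ip{w}{\varphi_{xt}}\\
&=-\|\zeta_x\|^2+\ip{q}{\sigma\varphi_{xx}-g\varphi_x/\bar\rho}+\ip{w}{\varphi_{xt}} .
\end{align*}
We integrate in time and use $\ip{r}{\varphi}=\ip{\zeta_x}{\varphi_x}$ at time $s$. The Cauchy--Schwarz inequality and \eqref{eq:par} then give
\[
\mu\int\|\zeta_x\|^2\le C\big(\mu^2\|\zeta_x(s)\|^2+\|w(s)\|^2\big)+C\mu\int\|q\|^2+C(1+N)\int\|w\|^2 .
\]
Insert this into the integral of \eqref{eq:dtF}. Fix $\kappa$ so small that the terms with $q$ are absorbed. For $\mu\ge C(1+N)$ we obtain $\F(t)+c\mu\int\|\tu\|^2\le C\F(s)$. Since $\F\le C\mu^2\|\tu\|^2$, this implies
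\[
\F(t)+\frac c\mu\int_s^t\F\le C\F(s)\qquad\text{for all }0\le s<t\le t_1 .
\]
Consequently $(t-s)\F(t)\le C\int_s^t\F\le C\mu\F(s)$. So $\F$ is at least halved on every time interval of length $2C\mu$, and $\F(t)\le C\exp(-ct/\mu)\F(0)$. As $c\|\tu\|^2\le\F\le C\mu^2\|\tu\|^2$, this is \eqref{eq:decay}.
\end{proof}

\subsection{Proof for networks and measurement of $v$ or $\rho$}\label{sec:vrho}

The two parts of case (iii) can be treated together. Put
\[
(z_1,z_2,\xi_1,\xi_2,A_1,A_2,I)=
\begin{cases}
(w,r,\eta,q,\bar\rho,A,I_h)&\text{for measurement of }v,\\
(r,w,q,\eta,A,\bar\rho,I_m)&\text{for measurement of }\rho .
\end{cases}
\]
Let $f_1,f_2$ be the corresponding right-hand sides in \eqref{eq:err}. The error system reads
\[
\dt z_i+\dx\xi_i=f_i\quad(i=1,2),\qquad\xi_1=\bar vz_1+A_2z_2,\qquad\xi_2=A_1z_1+\bar vz_2 .
\]
Let $y=Iz_1$. From \eqref{eq:dtH}, \eqref{eq:I} and \eqref{eq:ibp} we get
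\begin{align}
\ddt\cH(\hat u|u)&\le\ip{\xi_2}{f_1}+\ip{\xi_1}{f_2}+C\|\dt u\|_\infty\|\tu\|^2,\label{eq:H12}\\
\ddt\ip{y}{z_2}&=-\ip{\xi_1}{z_2}+\ip{If_1}{z_2}+\ip{\dx y}{\xi_2}+\ip{y}{f_2}.\label{eq:cross}
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:decay} in case \textup{(iii)}]
Let $\delta=\|\tu\|_\infty$. For both \eqref{eq:Ov+} and \eqref{eq:Orho+},
\[
f_1=-\mu z_1,\qquad f_2=\mu\big(\bar v/A_2+O(\delta)\big)z_1+\mu^2y+O(|\tu|).
\]
The local part of $f_2$ is chosen to exploit the identity $\xi_2-(\bar v/A_2)\xi_1=(A_1-\bar v^2/A_2)z_1$, in which $A_1-\bar v^2/A_2\ge c$. Thus \eqref{eq:H12} gives
\[
\ddt\cH(\hat u|u)\le-c\mu\|z_1\|^2+\mu^2\ip{\xi_1}{y}+C(1+L+\mu\delta)\|\tu\|^2 .
\]
By \eqref{eq:dtI},
\[
\ddt\frac{\mu^2}2\|y\|^2=-\mu^2\ip{\xi_1}{y}-\mu^3\|y\|^2 .
\]
Since $\|\dx y\|\le\|z_1\|$ and $\mu\ge1$, identity \eqref{eq:cross} and Young's inequality give
\[
\ddt\ip{y}{z_2}\le-c\|z_2\|^2+C\|z_1\|^2+C\mu^2\|y\|^2 .
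\]
For a small constant $\kappa>0$, the functional
\[
\F=\cH(\hat u|u)+\frac{\mu^2}2\|y\|^2+\kappa\mu\ip{y}{z_2}
\]
is therefore comparable to $\|\tu\|^2+\mu^2\|y\|^2$, and
\[
\F'\le-c\mu\big(\|\tu\|^2+\mu^2\|y\|^2\big)+C(1+L+\mu\delta)\|\tu\|^2 .
\]
If $\mu\ge C(1+L)$ and $\delta\le c$, then $\F'\le-c\mu\F$. Since $\F(0)\le C\mu^2\|\tu(0)\|^2$, estimate \eqref{eq:decay} follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Slow flows on networks and the role of the hypotheses}

If one keeps the smallness conditions of \cite{GGK}, then the three original observers synchronize beyond star-shaped networks for every $\mu>0$. As in \cite[Theorem~4.2]{GGK}, the statement is conditional on the existence of $\hat u$, and it needs no bound on the derivatives of $\hat u$.

\begin{prop}\label{prop:slow}
Let $\mu>0$. Consider \eqref{eq:Ov} or \eqref{eq:Om} under \textup{(N1)}, or \eqref{eq:Orho} under \textup{(N2)}. There are $\varepsilon_0,C_1,C_2>0$, independent of $T$, such that \eqref{eq:decay} holds for every admissible solution $\hat u$, provided that $|v|,|\hat v|,|\dt u|\le\varepsilon_0$.
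\end{prop}

\begin{proof}
We use the notation of Section~\ref{sec:vrho}, treating measurement of $m$ like measurement of $v$. In this proof constants may depend on $\mu$. We have $f_1=-kz_1+O(\varepsilon_0|\tu|)$ with a function $c\le k\le C$, and $f_2=O(\varepsilon_0|\tu|)$. So \eqref{eq:H12} and \eqref{eq:cross} give
\[
\ddt\cH(\hat u|u)\le-c\|z_1\|^2+C\varepsilon_0\|\tu\|^2,\qquad\ddt\ip{y}{z_2}\le-c\|z_2\|^2+C\|z_1\|^2 .
\]
Choose first $\kappa$ and then $\varepsilon_0$ small. Then $\cH(\hat u|u)+\kappa\ip{y}{z_2}$ is comparable to $\|\tu\|^2$ and decays exponentially.
\end{proof}

\begin{remark}
Conditions (N1) and (N2) cannot be dropped, whatever observer is used. If (N1) fails, two states at rest with different constant densities have the same velocity, mass flow and boundary data.

If (N2) fails, the network contains a cycle or a path joining two nodes of $\V_h$. Take $\gamma=0$. Let the gas flow along this cycle or path with constant density and a small constant speed. On all other edges let it rest, at the density that makes $h$ constant on the network. Reversing the flow gives a second steady solution with the same density and boundary data.

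In both examples the two solutions can be taken arbitrarily close to each other, and no observer can converge to both.
\end{remark}

\begin{remark}
For large $L$, the linear growth of the threshold in case (i) of Theorem~\ref{thm:main} is optimal, because $L$ also bounds the slope of the initial guess. To see this, let $u$ be a constant state at rest at which $\partial\lambda_+/\partial R_+\ne0$. Initially let $E_-=0$, and let $E_+$ be a hat function of height $c\varepsilon$ and slope $cL$ in the middle of the pipe. Consider the two characteristics of the $+$ family that start at the ends of the compressive flank. Their distance is $O(\varepsilon/L)$, and they approach each other at a speed of order $\varepsilon$.

Up to a time of order $1/L$ no signal reaches the boundary, and each invariant changes along its characteristics by $O(\varepsilon(\mu+\varepsilon)/L)$. If $\mu/L$ is small, the two characteristics therefore meet. Then there is no global Lipschitz solution, however small $\varepsilon$ is.
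\end{remark}

\begin{remark}
Two questions remain open. We do not know whether the unmodified observers \eqref{eq:Ov} and \eqref{eq:Orho} synchronize with large flows on networks with junctions. Nor do we treat initial errors so large that the observer forms shocks or leaves the subsonic region.
\end{remark}

\end{document}
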